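\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[linktocpage]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem*{question}{Question}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cE{\mathcal{E}}
\newcommand\cH{\mathcal{H}}
\newcommand\cT{\mathcal{T}}
\newcommand\CC{\mathbb{C}}
\newcommand\HH{\mathbb{H}}
\newcommand\RR{\mathbb{R}}
\newcommand\fg{\mathfrak{g}}
\newcommand\fs{\mathfrak{s}}
\newcommand\db{\bar\partial}
\newcommand\tb{\bar\theta}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Teichm\"uller Space Is Totally Convex In Goldman Space}
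\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the area of the Blaschke metric is a convex function on Goldman space $\cB(S)$ with the Loftin metric, and that it is strictly convex away from Teichm\"uller space. It follows that Teichm\"uller space, which Q.~Li showed to be totally geodesic, contains every geodesic segment of $\cB(S)$ whose endpoints it contains. It is also a $1$-Lipschitz retract of $\cB(S)$, so the Loftin distance extends the Weil--Petersson distance. We extend the retraction to all Hitchin components of simple groups of rank two, and the totally geodesic property to every rank.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $S$ be a closed oriented surface of genus at least two. The marked convex $\RR P^2$-structures on $S$ form a cell $\cB(S)$, called Goldman space \cite{Go2}. Labourie \cite{La1} and Loftin \cite{Lo1} identified it with the bundle of pairs $(\Sigma,U)$, where $\Sigma$ is a point of Teichm\"uller space $\cT(S)$ and $U$ is a holomorphic cubic differential on $\Sigma$. The zero section, or Fuchsian locus, is a copy of $\cT(S)$. Each pair determines a hyperbolic affine sphere, and with it a conformal metric on $\Sigma$, the Blaschke metric.

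Darvishzadeh and Goldman \cite{DG} used Hodge theory to put a Riemannian metric on $\cB(S)$, the DG metric. Following a suggestion of Loftin \cite{Lo2}, Li \cite{Li} carried out their construction with the affine sphere and obtained the Loftin metric $g_L$. She proved that both metrics induce a multiple of the Weil--Petersson metric on $\cT(S)$, and that $\cT(S)$ is totally geodesic for $g_L$, being the fixed set of the isometry $(\Sigma,U)\mapsto(\Sigma,-U)$. Throughout, we scale the Weil--Petersson metric so that it equals the induced metric.

Being totally geodesic is a local property. It does not rule out shortcuts, or other geodesics, that leave $\cT(S)$ and come back.

\begin{question}
(i) Is the Loftin distance between two points of $\cT(S)$ their Weil--Petersson distance?\\
(ii) Is $\cT(S)$ totally convex? That is, does it contain every geodesic segment of $\cB(S)$, minimizing or not, with endpoints in $\cT(S)$?
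\end{question}

The usual comparison arguments are not available, since $g_L$ is incomplete and we have no bound on its curvature. We answer both questions by finding a convex function. Let $\cA(\Sigma,U)$ be the area of the Blaschke metric. Put $\delta_c(\Sigma,U)=(\Sigma,cU)$, and let $\cE$ be the Euler vector field, which generates the flow $\delta_{e^t}$.

\begin{theorem}\label{convex}
For the Loftin metric, the gradient of $\cA$ is $\cE$. The Hessian of $\cA$ is positive semidefinite on $\cB(S)$, and positive definite at every point outside $\cT(S)$.
\end{theorem}

\begin{theorem}\label{total}
Endow $\cB(S)$ with the Loftin metric.
\begin{enumerate}
\item[(i)] The map $\delta_c$ is $1$-Lipschitz for $0\le c\le1$. In particular $\delta_0$ is a $1$-Lipschitz retraction onto $\cT(S)$, and the Loftin distance restricts to the Weil--Petersson distance.
\item[(ii)] $\cT(S)$ is totally convex. Two distinct points of $\cT(S)$ are joined by exactly one geodesic of $\cB(S)$, their Weil--Petersson geodesic.
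\item[(iii)] A nonconstant geodesic $\RR\to\cB(S)$ on which $\cA$ is bounded lies in $\cT(S)$. Hence every closed geodesic of $\cB(S)/\mathrm{Mod}(S)$ lies in the moduli space of Riemann surfaces.
\end{enumerate}
\end{theorem}

The Loftin metric has an analogue on the Hitchin component of each adjoint split real simple group $G$ of rank two. It is built from the unique equivariant minimal surface \cite{La2}; see \S\ref{metrics}.

\begin{theorem}\label{ranktwo}
If $G$ has rank two, the map sending a Hitchin representation to the conformal structure of its minimal surface is a $1$-Lipschitz retraction onto the Fuchsian locus. It strictly shortens every nonzero tangent vector based outside that locus. Thus $\cT(S)$ is isometrically embedded, and contains every shortest path between two of its points.
\end{theorem}

Finally, Li's theorem itself needs neither an involution nor a special choice of auxiliary data. Admissible metrics, which include the ones above, are defined in Definition \ref{admissible}.

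\begin{theorem}\label{local}
For $G$ of any rank, the Fuchsian locus of the Hitchin component is totally geodesic for every admissible metric of Hodge type.
\end{theorem}

We do not know whether Theorem \ref{convex} holds for $PSp(4,\RR)$ and $G_2$, or whether Theorem \ref{total} holds for the DG metric.

The earlier results in this direction that we know of are local. Tamburelli \cite{Ta1} and Rungi \cite{Ru} adapted Li's construction to $SO_0(2,n)$ and found totally geodesic submanifolds.\footnote{It is stated in \cite{Ru} that the metric considered there on the $SO_0(2,3)$ Hitchin component does not induce a multiple of the Weil--Petersson metric. The metrics of the present paper do, by Lemma \ref{fuchsian}. We use no result of \cite{Ru}.} Kim and Zhang \cite{KZ} and Labourie \cite{La2} constructed K\"ahler metrics for which $\cT(S)$ is totally geodesic. Very recently Kim and Wan \cite{KW} showed that the first derivatives of the DG metric vanish at a Fuchsian point in Coulomb coordinates. The DG case of Theorem \ref{local}, left open in \cite{Li}, should be regarded as contained in their computation.

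Some of our tools also have precedents. The formula for the gradient of $\cA$ is a Riemannian counterpart of the fact that energy, or area, is a Hamiltonian for the circle action \cite{Hi1,Ta2}. The splitting of tangent vectors in \S\ref{hessian} is close to the one of Collier, Toulisse and Wentworth \cite{CTW}. The monotonicity of cyclic harmonic metrics along rays, which appears below as $m>0$ and $m_i>0$, goes back to Dai and Li \cite{DL}; see \cite{ST} for general groups.

\subsection*{Outline of the proof}
Since $\cE$ is the gradient of $\cA$, the Hessian of $\cA$ measures how fast the flow $\delta_{e^t}$ stretches tangent vectors. We split the harmonic representative of a tangent vector into two parts, one recording the change of $\Sigma$ and one the change of $U$. The Hessian is then a sum of a positive term for each part and a cross term (Proposition \ref{formula}). All coefficients are expressed through $U$ and the rate $m$ at which the Blaschke metric grows along the flow. The cross term involves the derivative of $m$, and the main estimate of the paper is a pointwise bound for that derivative (Lemma \ref{gradient}). Together with two orthogonality relations, it lets the positive terms absorb the cross term.

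\subsection*{Plan of the paper}
In \S\ref{pairs} we write down the flat connection of a pair $(\Sigma,U)$. In \S\ref{metrics} we define the metrics and recall their Hodge theory. The gradient and Hessian of $\cA$ are computed in \S\ref{hessian}. Theorems \ref{convex} and \ref{total} are proved in \S\ref{main}, and Theorems \ref{ranktwo} and \ref{local} in \S\ref{other}.

\section{Convex $\RR P^2$-structures and pairs $(\Sigma,U)$}\label{pairs}

The correspondence of \cite{La1,Lo1} is a diffeomorphism from the bundle of pairs onto $\cB(S)$ \cite[Theorem 1.2.1]{La2}. Write the Blaschke metric of $(\Sigma,U)$ as $e^\psi|dz|^2$. We normalize $U=U(z)dz^3$ so that the equivariant affine sphere $F:\widetilde\Sigma\to\RR^3$ satisfies
\begin{equation}\label{structure}
F_{zz}=\psi_zF_z+2U(z)e^{-\psi}F_{\bar z},\qquad F_{z\bar z}=\tfrac12e^\psi F .
\end{equation}
Put $\theta=2^{-1/2}e^{\psi/2}dz$, so that the Blaschke metric is $2|\theta|^2$, and write
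\[
U=u\,\theta^3,\qquad \kappa=|u|^2 .
\]
Integrals of functions are taken over $S$ with the area form of $|\theta|^2$. Thus $\cA=2\int1$. Tensors are denoted by their components in the coframe $\theta,\tb$, and the operators $\partial,\db$ are the components of the Levi-Civita derivative: $\nabla b=(\partial b)\theta+(\db b)\tb$. On functions, $\Delta=\partial\db$ is one quarter of the Laplacian of $|\theta|^2$.

The integrability conditions of \eqref{structure} say that $\db u=0$ and that $|\theta|^2$ has curvature $-2(1-\kappa)$. Consequently
\begin{equation}\label{kappa}
\Delta\log\kappa=-3(1-\kappa)\ \text{ where }\kappa>0,\qquad \Delta\kappa=|\partial u|^2-3\kappa(1-\kappa).
\end{equation}
By Gauss--Bonnet, $\cA=2\pi|\chi(S)|+2\int\kappa$. So $\cA$ attains its minimum exactly on $\cT(S)$.

\subsection*{The flat connection}
Along the affine sphere, the Cheng--Yau metric of the cone makes $F$ a unit normal vector and induces the Blaschke metric (\cite{Lo2}; see \cite[\S4]{Li}). Normalizing $(F_{\bar z},F,F_z)$ therefore gives a unitary frame of the complexified flat bundle $L\oplus\CC\oplus L^{-1}$, where $L\cong K_\Sigma$. With $E_{ij}$ the elementary matrices, let
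\[
H=\diag(1,0,-1),\qquad e=E_{21}+E_{32},\qquad e_0=E_{13}.
\]
By \eqref{structure}, the flat connection is
\[
D=\nabla+\Phi+\Phi^*,\qquad \Phi=(e+ue_0)\theta,
\]
where $\nabla$ is the diagonal unitary connection induced by the Levi-Civita connection. Complex conjugation with respect to the real flat bundle gives $\bar H=-H$, $\bar e=e^*$ and $\bar e_0=e_0^*$.

\subsection*{The scaling flow}
The Blaschke metric of $(\Sigma,e^{3t}U)$ is $2e^{2\varphi}|\theta|^2$, where $\varphi=\varphi(t)$ solves
\[
2\Delta\varphi+1-\kappa=e^{2\varphi}-\kappa e^{6t-4\varphi}.
\]
On the same Hermitian bundle, the flat connection of this pair is given by
\begin{equation}\label{scaled}
\nabla_t=\nabla+\big((d\varphi)^{0,1}-(d\varphi)^{1,0}\big)H,\qquad \Phi_t=(e^{\varphi}e+e^{3t-2\varphi}ue_0)\theta .
\end{equation}
We set
\[
m=\partial_t\varphi|_{t=0},\qquad \lambda=1-m,\qquad M=3-2m=1+2\lambda .
\]
Differentiating the equation for $\varphi$ gives
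\begin{equation}\label{m}
\Delta m=m-\kappa M .
\end{equation}

\section{Riemannian metrics of Hodge type}\label{metrics}

Let $G$ be an adjoint split real simple group with Lie algebra $\fg$. Let $\iota:PSL(2,\RR)\to G$ be the principal homomorphism, and $\fs\subset\fg$ the Lie algebra of its image. The Hitchin component \cite{Hi2} contains the Fuchsian representations $\iota\circ\rho_0$, and its tangent space at $\rho$ is $H^1(S;\fg_{\mathrm{Ad}\rho})$. For $G=SL(3,\RR)$ it is $\cB(S)$.

Suppose we are given a conformal structure on $S$ and a Cartan involution $\vartheta$ of each fibre of $\fg_{\mathrm{Ad}\rho}$. Let $l$ be the fibre metric $-B(\cdot,\vartheta\cdot)$, where $B$ is a fixed positive multiple of the Killing form. The squared norm of a cohomology class is defined as the minimum of $\int_S l(\alpha\wedge*\alpha)$ over its representatives $\alpha$. The minimum is attained at the harmonic representative.

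\begin{definition}\label{admissible}
A metric of \emph{Hodge type} is a Riemannian metric obtained in this way from data depending smoothly on $\rho$. It need only be defined near the Fuchsian locus. It is \emph{admissible} if, for $\rho=\iota\circ\rho_0$, the conformal structure is that of $\HH^2/\rho_0$, and $\vartheta$ at each $z\in\HH^2$ preserves $\fs$ and restricts to the Cartan involution of $\fs$ at $z$.
\end{definition}

The Loftin metric uses the conformal structure $\Sigma$ and $l(X,Y)=\tr(XY^*)$, the adjoint being taken for the Cheng--Yau metric. The DG metric uses the Koszul--Vinberg metric of the cone instead. On the round cone the two are proportional, and both metrics of Hodge type are admissible \cite[\S6]{Li}.

In rank two, each Hitchin representation has a unique equivariant minimal surface in the symmetric space of $G$ \cite{La2}. This surface provides a conformal structure and a field of Cartan involutions, and these define the admissible metric of Theorem \ref{ranktwo}. For $SL(3,\RR)$ it is the Loftin metric \cite[\S9.3]{La1}.

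\begin{lemma}\label{fuchsian}
An admissible metric induces a constant multiple of the Weil--Petersson metric on the Fuchsian locus. The normal space of this locus is $H^1(S;\fs^\perp)$. The harmonic form $\alpha$ of a vector tangent to it is $\fs$-valued and satisfies $\vartheta\alpha=-\alpha$ and $B(\alpha^{1,0},\alpha^{1,0})=0$.
\end{lemma}

\begin{proof}
At a Fuchsian point, the Killing-orthogonal splitting $\fs\oplus\fs^\perp$ is parallel and $\vartheta$-invariant, hence $l$-orthogonal. So the Hodge theory splits, and on $\fs$ it is that of $sl(2,\RR)$. There the harmonic forms are the real parts of
\[
\phi(z)\,dz\otimes N(z),\qquad N(z)=\begin{pmatrix}-z&z^2\\-1&z\end{pmatrix},
\]
with $\phi\,dz^2$ a holomorphic quadratic differential, and their norm is a multiple of the Weil--Petersson norm (\cite[\S2]{Go1}, \cite[\S6]{Li}). The matrix $N(z)$ is nilpotent and lies in the $(-1)$-eigenspace of the Cartan involution at $z$.
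\end{proof}

\subsection*{Hodge theory for the Loftin metric}
Let $\Omega^j$ be the space of $j$-forms with values in the complexified adjoint bundle. For $\alpha=\alpha'\theta+\alpha''\tb$ put
\[
\|\alpha\|^2=\int\tr(\alpha'\alpha'^*+\alpha''\alpha''^*),
\]
with Hermitian product $\langle\cdot,\cdot\rangle$ linear in the first variable. This norm is conformally invariant. If $\alpha$ is the harmonic form of a tangent vector $X$, then $g_L(X,X)=2\|\alpha\|^2$.

Write $D=D'+D''$, with $D''=\nabla^{0,1}+\ad\Phi$ and $D'=\nabla^{1,0}+\ad\Phi^*$. We use the following consequences of the K\"ahler identities \cite[\S\S1--2]{Si}. The operators $D'$ and $D''$ square to zero and anticommute. The space of harmonic $1$-forms is $\cH=\ker D'\cap\ker D''$. There are orthogonal decompositions
\begin{equation}\label{hodge}
\Omega^1=\cH\oplus D''\Omega^0\oplus D'\Omega^0,\qquad \ker D''=\cH\oplus D''\Omega^0 .
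\end{equation}
Since the holonomy is irreducible, $D'$ and $D''$ are injective on $\Omega^0$.

The complexified adjoint bundle has an orthogonal, $\nabla$-parallel grading by $\mathbb{Z}/6$:
\begin{gather*}
\fg_0=\CC H,\qquad \fg_{-1}=\CC e\oplus\CC e_0,\qquad \fg_{-2}=\CC(E_{12}-E_{23}),\\
\fg_3=\CC\diag(1,-2,1),\qquad \fg_{j}=\overline{\fg_{-j}}.
\end{gather*}
Let $V_j=\Omega^{0,1}(\fg_j)\oplus\Omega^{1,0}(\fg_{j-1})$. Then $D''\Omega^0(\fg_j)$ and $D'\Omega^0(\fg_{j-1})$ lie in $V_j$. Hence \eqref{hodge} is compatible with the orthogonal sum $\Omega^1=\bigoplus V_j$. Conjugation exchanges $V_j$ and $V_{1-j}$.

The following formulas come from multiplying matrices:
\begin{equation}\label{table}
\begin{aligned}
D''(bH)&=\db b\,H\tb+b(e-2ue_0)\theta,\\
D''(we_0)&=\db w\,e_0\tb-w(E_{12}-E_{23})\theta,\\
D'(we_0)&=\partial w\,e_0\theta-\bar uw\,H\tb .
\end{aligned}
\end{equation}
Likewise, for $\zeta=\beta H\tb+(fe+ye_0)\theta\in V_0$,
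\begin{equation}\label{table2}
\begin{aligned}
D'\zeta&=(\partial\beta-f+\bar uy)H\,\theta\wedge\tb,\\
D''\zeta&=\big((\beta-\db f)e-(2u\beta+\db y)e_0\big)\theta\wedge\tb .
\end{aligned}
\end{equation}

\section{The Hessian of the Blaschke area}\label{hessian}

In this section we compute the first two derivatives of $\cA$ for the Loftin metric.

\subsection*{Tangent vectors}
Let $X$ be the velocity at $s=0$ of a path $(\Sigma_s,U_s)$. Realize the path by data $(\nabla_s,\Phi_s)$ on a fixed Hermitian bundle $L\oplus\CC\oplus L^{-1}$, and denote $\partial_s|_{s=0}$ by a dot. Define the Beltrami coefficient $\nu$ by $\dot\theta^{0,1}=\nu\tb$, and put
\[
\omega=\dot\Phi^{0,1}=\nu(e+ue_0)\tb\in V_{-1},\qquad \zeta=\dot\nabla^{0,1}+\dot\Phi^{1,0}\in V_0 .
\]
Then $X$ is represented by $\dot D=\omega+\zeta+\bar\zeta+\bar\omega$. The $\fg_{-1}$- and $\fg_0$-components of the equation $D\dot D=0$ are
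\begin{equation}\label{flat}
D''\zeta+D'\omega=0,\qquad D'\zeta+D''\bar\zeta=0 .
\end{equation}

\begin{lemma}\label{split}
There are unique $h\in\cH\cap V_{-1}$, $\eta\in\cH\cap V_0$, $\xi\in\Omega^0(\fg_{-1})$ and $\chi\in\Omega^0(\fg_0)$ with
\begin{equation}\label{decomp}
\omega=h+D''\xi,\qquad \zeta=\eta+D'\xi+D''\chi .
\end{equation}
Moreover $g_L(X,X)=4(\|h\|^2+\|\eta\|^2)$.
\end{lemma}

\begin{proof}
The forms $\Phi$ and $\omega$ are multiples of the same matrix, so $D''\omega=0$. This gives $h$ and $\xi$. By \eqref{flat},
\[
D''(\zeta-D'\xi)=-D'\omega+D'D''\xi=-D'h=0,
\]
which gives $\eta$ and $\chi$. The harmonic part of $\dot D$ is $h+\eta+\bar\eta+\bar h$. Its four terms lie in the orthogonal spaces $V_{-1},V_0,V_1,V_2$.
\end{proof}

Pull the path back by the flow of a vector field $v$ on $S$, lifted to $L$ by parallel transport. This does not change $X$. It adds $d^\nabla(\Phi(v))$ to $\dot\Phi$, and hence adds $\theta(v)(e+ue_0)$ to $\xi$. We may therefore assume that $\xi=we_0$. By \eqref{table} we can then write
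\begin{equation}\label{normal}
h=(\nu e+ne_0)\tb+w(E_{12}-E_{23})\theta,\qquad \eta=\beta H\tb+(fe+ye_0)\theta,
\end{equation}
where $n=u\nu-\db w$. By \eqref{table2}, $\beta=\db f$.

\subsection*{The gradient}

\begin{proposition}\label{grad}
The gradient of $\cA$ is $\cE$.
\end{proposition}

\begin{proof}
The path \eqref{scaled} has velocity $3\cE$. For this path $\omega=0$, and $\zeta$ is
\[
R=\db m\,H\tb+(me+Mue_0)\theta=D''\big((m-\tfrac32)H\big)+\tfrac32e\theta .
\]
By \eqref{table2} and \eqref{m}, $R$ is harmonic. So for any $X$ we have $g_L(X,3\cE)=4\re\langle\zeta,R\rangle$.

Write $\zeta=\beta_1H\tb+(f_1e+y_1e_0)\theta$, so that $\dot\theta^{1,0}=f_1\theta$ and $d\cA(X)=4\int\re f_1$. The second equation of \eqref{flat} says that $\partial\beta_1-f_1+\bar uy_1$ is purely imaginary. Hence, for a real function $b$,
\[
\re\langle\zeta,D''(bH)\rangle=-2\re\int b\,(\partial\beta_1-f_1+\bar uy_1)=0 .
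\]
Therefore $g_L(X,3\cE)=6\re\langle\zeta,e\theta\rangle=12\int\re f_1=3\,d\cA(X)$.
\end{proof}

\subsection*{The Hessian}

\begin{proposition}\label{formula}
In the notation \eqref{normal}, $\Hess\cA(X,X)=\frac43Q$, where
\begin{align*}
Q={}&\int\Big(2m|f|^2+M|y|^2+2m|\nu|^2+M|n|^2+(3+M)|w|^2\Big)\\
&+4\re\int\Big(\bar\beta\,(M\bar uw-\nu\,\partial m)+\bar y\,w\,\partial m\Big).
\end{align*}
\end{proposition}

\begin{proof}
Apply \eqref{scaled} to each $(\Sigma_s,U_s)$. For each $t$ we obtain a path with velocity $X_t=d\delta_{e^{3t}}(X)$, and all the objects in \eqref{decomp} depend smoothly on $t$. The product $\langle\cdot,\cdot\rangle$ is independent of $t$. Below, $\partial_t$ is taken at $t=0$. By Proposition \ref{grad} and Lemma \ref{split},
\begin{equation}\label{lie}
\Hess\cA(X,X)=\tfrac16\,\partial_t\,g_L(X_t,X_t)=\tfrac43\re\big(\langle\partial_th,h\rangle+\langle\partial_t\eta,\eta\rangle\big).
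\end{equation}

\emph{Step 1: the variation of the data.} Let $A$ be the operator that acts on forms of type $(p,q)$ by $p+\lambda\ad H$. From \eqref{scaled},
\begin{equation}\label{ops}
\partial_tD''=\ad R=AD''-D''A,\qquad \partial_tD'=\ad\bar R ,
\end{equation}
where $\bar R=-\partial m\,H\theta+(me^*+M\bar ue_0^*)\tb$.

Next we differentiate \eqref{scaled} in $s$. For a function $\varphi$ independent of $s$, the $s$-derivative of $(d\varphi)^{1,0}$ has $(0,1)$-part $\nu\,\partial\varphi\,\tb$. So, writing $\zeta$ as in the previous proof,
\begin{align*}
\omega_t&=\nu(e^{\varphi}e+e^{3t-2\varphi}ue_0)\tb,\\
\zeta_t&=(\beta_1+\db\dot\varphi-2\nu\,\partial\varphi)H\tb+\big(e^\varphi(f_1+\dot\varphi)e+e^{3t-2\varphi}(y_1-2u\dot\varphi)e_0\big)\theta .
\end{align*}
Since $\varphi=\dot\varphi=0$ at $t=0$, we find
\begin{equation}\label{data}
\partial_t\omega=(1+A)\omega,\qquad \partial_t\zeta=A\zeta-2\nu\,\partial m\,H\tb+D''(\dot mH).
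\end{equation}

\emph{Step 2: the variation of $h$.} Differentiate $\omega=h+D''\xi$ and pair with $h$, which is orthogonal to the images of $D'$ and $D''$. By \eqref{ops} and \eqref{data},
\begin{equation}\label{hvar}
\langle\partial_th,h\rangle=\big\langle(1+A)(h+D''\xi)-(AD''-D''A)\xi,\,h\big\rangle=\langle(1+A)h,h\rangle .
\end{equation}
On $e\tb$, $e_0\tb$ and $(E_{12}-E_{23})\theta$, the eigenvalues of $1+A$ are $m$, $M$ and $2+\lambda$. So \eqref{hvar} equals $\int\big(2m|\nu|^2+M|n|^2+(3+M)|w|^2\big)$.

\emph{Step 3: the variation of $\eta$.} Treat the second equation of \eqref{decomp} in the same way. The terms containing $\chi$ cancel, and
\[
\langle\partial_t\eta,\eta\rangle=\big\langle A\eta+AD'\xi-[\bar R,\xi]-2\nu\,\partial m\,H\tb,\ \eta\big\rangle .
\]
For $\xi=we_0$ we have
\[
AD'\xi=M\,\partial w\,e_0\theta,\qquad [\bar R,\xi]=-2w\,\partial m\,e_0\theta-M\bar uw\,H\tb .
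\]
Their sum is $D'(M\xi)$, which is orthogonal to $\eta$. So we may replace $AD'\xi$ by $-[\bar R,\xi]$. This gives
\[
\langle\partial_t\eta,\eta\rangle=\int\big(2m|f|^2+M|y|^2\big)+4\int\big(\bar\beta(M\bar uw-\nu\,\partial m)+\bar yw\,\partial m\big).
\]
Substituting Steps 2 and 3 into \eqref{lie} finishes the proof.
\end{proof}

\section{Teichm\"uller space is totally convex in $\cB(S)$}\label{main}

We first deduce Theorem \ref{total} from Theorem \ref{convex}.

\begin{proof}[Proof of Theorem \ref{total}]
(i) The Lie derivative of $g_L$ along $\cE$ is $2\Hess\cA\ge0$. So $g_L(d\delta_cX,d\delta_cX)$ is nondecreasing in $c>0$, and by continuity in $c\ge0$. In particular $\delta_0$ takes a path between two points of $\cT(S)$ to a path in $\cT(S)$ that is no longer.

(ii) The function $\cA$ is convex along geodesics, and $\cT(S)$ is the set where it is minimal. Hence a geodesic segment with endpoints in $\cT(S)$ stays in $\cT(S)$, where it is a Weil--Petersson geodesic. By Wolpert \cite{Wo}, two distinct points are joined by exactly one Weil--Petersson geodesic. This is a geodesic of $\cB(S)$, since by (i) it minimizes length locally.

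(iii) A bounded convex function on $\RR$ is constant. So $\Hess\cA$ vanishes on the velocity of the geodesic, which forces the geodesic into $\cT(S)$. The last assertion follows because $\cA$ is invariant under $\mathrm{Mod}(S)$.
\end{proof}

It remains to show that $Q$ is positive. Part (I) gives pointwise estimates for the coefficients of $Q$. Part (II) uses them to control the cross term.

\subsection*{Part (I)}

\begin{lemma}\label{bounds}
If $U\ne0$, then $\kappa\le1$, $0<m<1$ and $M^2\kappa\le\frac83$.
\end{lemma}

\begin{proof}
The classical bound $\kappa\le1$ follows from \eqref{kappa} at a maximum of $\kappa$. By \eqref{m},
\[
(-\Delta+1+2\kappa)m=3\kappa,\qquad(-\Delta+1+2\kappa)\lambda=1-\kappa .
\]
Both right-hand sides are nonnegative. Neither vanishes identically, since $U$ is nonzero and has zeros. The strong maximum principle gives $m>0$ and $\lambda>0$.

At a maximum of $r=\kappa/m$,
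\[
0\ge\Delta\log r\ge-3(1-\kappa)-\frac{m-\kappa M}{m}=-4+r(3+m).
\]
So $\kappa\le\frac43m$ everywhere. Finally, $m(3-2m)^2\le2$ on $[0,1]$.
\end{proof}

\begin{lemma}\label{gradient}
If $U\neq0$, then
\[
|\partial m|^2+\kappa\le m(2-m).
\]
\end{lemma}

\begin{proof}
Put $q=|\partial m|^2$ and $W=q+\kappa+\lambda^2-1$. We must show that $W\le0$. Bochner's formula for the metric $|\theta|^2$, of curvature $-2(1-\kappa)$, gives
\[
\Delta q\ge(\Delta m)^2+2\re(\partial\Delta m\cdot\db m)-(1-\kappa)q .
\]
By \eqref{m}, $\partial\Delta m=(1+2\kappa)\partial m-M\bar u\,\partial u$. Hence
\begin{align*}
\Delta q&\ge(\Delta m)^2+(1+5\kappa)q-2M\sqrt{\kappa q}\,|\partial u|\\
&\ge(\Delta m)^2+(1+5\kappa-M^2\kappa)q-|\partial u|^2 .
\end{align*}
Add the second equation of \eqref{kappa} and the identity $\Delta(\lambda^2)=2q-2\lambda\Delta m$. The terms $|\partial u|^2$ cancel. Substituting $q=W+1-\lambda^2-\kappa$, we obtain
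\[
\Delta W\ge cW+P,
\]
where $c=3+5\kappa-M^2\kappa$ and
\[
P=c(1-\lambda^2-\kappa)+(\Delta m)^2-2\lambda\Delta m-3\kappa(1-\kappa).
\]
By Lemma \ref{bounds}, $c>0$. So by the maximum principle it suffices to prove $P\ge0$.

Insert $M=1+2\lambda$ and $\Delta m=1-\lambda-\kappa M$, and expand:
\begin{align*}
\tfrac14P&=(1-\lambda)-(1+\lambda)(1-\lambda^3)\kappa+2\lambda(1+\lambda)\kappa^2\\
&=(1-\lambda)\big[(1-\kappa)^2+(1-2\lambda-2\lambda^2-\lambda^3)\kappa(1-\kappa)\big]+\lambda^2(2+\lambda+\lambda^2)\kappa^2 .
\end{align*}
Both $\lambda$ and $\kappa$ lie in $[0,1]$, and
\[
1-2\lambda-2\lambda^2-\lambda^3=-4\lambda^2+(1-\lambda)^2+\lambda^2(1-\lambda)\ge-4\lambda^2 .
\]
Therefore
\begin{align*}
\tfrac14P&\ge(1-\lambda)\big[(1-\kappa)^2-4\lambda^2\kappa(1-\kappa)\big]+2\lambda^2\kappa^2\\
&=(1-\lambda)(1-\kappa-2\lambda^2\kappa)^2+2\lambda^2\kappa^2\big(1-2\lambda^2(1-\lambda)\big).
\end{align*}
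This is nonnegative because $\lambda^2(1-\lambda)\le\frac4{27}$.
\end{proof}

\subsection*{Part (II)}

\begin{lemma}\label{orth}
In the notation \eqref{normal},
\[
4\int|\beta|^2\le\int\kappa|y|^2,\qquad 4\int|w|^2\le\frac12\int\kappa|\nu|^2 .
\]
\end{lemma}

\begin{proof}
Since $\beta=\db f$, the relation $\langle\eta,D''(fH)\rangle=0$ gives
\[
\int|\beta|^2=\int\big(\re(y\,\overline{uf})-|f|^2\big)\le\frac14\int\kappa|y|^2 .
\]
Since $\db w=u\nu-n$, the relation $\langle h,D''(we_0)\rangle=0$ gives
\[
2\int|w|^2=\int\big(\re(n\,\overline{u\nu})-|n|^2\big)\le\frac14\int\kappa|\nu|^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{convex}]
The gradient was found in Proposition \ref{grad}. If $U=0$, then $u=m=0$ and the cross term in $Q$ vanishes, so $Q\ge0$. Assume from now on that $U\ne0$. Put
\[
q=|\partial m|^2,\qquad Y=M\bar uw-\nu\,\partial m,\qquad b=2m-\tfrac12\kappa .
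\]
Lemma \ref{gradient} gives $\kappa\le2m$, so $b\ge m>0$. It also gives $q+\kappa\le1$.

\emph{Step 1: completing squares.} By Lemma \ref{orth}, $Q$ does not increase if we add
\[
4|\beta|^2-\kappa|y|^2+4|w|^2-\tfrac12\kappa|\nu|^2
\]
to its integrand. Now use
\[
4|\beta|^2+4\re(\bar\beta Y)\ge-|Y|^2,\qquad 4|w|^2+4\re(\bar yw\,\partial m)\ge-q|y|^2,
\]
together with $M-\kappa-q\ge M-1=2\lambda$. We get
\begin{equation}\label{lower}
Q\ge\int\Big(2m|f|^2+2\lambda|y|^2+M|n|^2+(3+M)|w|^2+b|\nu|^2-|Y|^2\Big).
\end{equation}

\emph{Step 2: absorbing $|Y|^2$.} By Cauchy--Schwarz,
\[
|Y|^2\le\Big(\frac{M^2\kappa}{3+M}+\frac qb\Big)\big((3+M)|w|^2+b|\nu|^2\big).
\]
We claim that the first factor is less than $1$ at every point. By Lemma \ref{gradient},
\[
1-\frac qb\ge\frac{m^2+\frac12\kappa}{b}>0 .
\]
This proves the claim where $\kappa=0$. Suppose that $\kappa>0$. We have $2m^2-\kappa b=\frac12(2m-\kappa)^2\ge0$ and $b\le2m$. Hence
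\[
1-\frac qb\ge\frac\kappa2+\frac{\kappa}{4m}=\frac{\kappa(4-M)}{2(3-M)} .
\]
The right-hand side exceeds $M^2\kappa/(3+M)$, because for $1<M<3$
\[
(3+M)(4-M)-2(3-M)M^2=2M(M-2)^2+(3-M)(4-M)>0 .
\]

By the claim and \eqref{lower}, $Q\ge0$, and $Q=0$ forces $f=y=n=w=\nu=0$. In that case also $\beta=\db f=0$. Then $h=\eta=0$, and $X=0$ by Lemma \ref{split}.
\end{proof}

\section{Other Hitchin components}\label{other}

\subsection*{Proof of Theorem \ref{ranktwo}}
For $SL(3,\RR)$ the statement follows from Theorem \ref{convex}, as in the proof of Theorem \ref{total}(i). Let $G$ be $PSp(4,\RR)$ or $G_2$, with Coxeter number $k=4$ or $6$. Let $\gamma_0$ be the highest root and $\gamma_1,\gamma_2$ the negatives of the simple roots. There are positive integers $k_i$ with $\sum k_i\gamma_i=0$ and $\sum k_i=k$.

We use the following description \cite{Ba,La2}. The minimal surface identifies the Hitchin component diffeomorphically with the bundle of pairs $(\Sigma,U)$, where $U\in H^0(K_\Sigma^k)$. The flat connection is $\nabla+\Phi+\Phi^*$, where $\nabla$ reduces to a compact maximal torus of $G^\CC$. Locally $\Phi=\sum_{i=0}^2a_ie_i\,dz$, with $e_i$ a unit root vector for $\gamma_i$. The coefficients $a_1,a_2$ never vanish, and $a_0$ has the same zeros as $U$. With $x_i=|a_i|^2$, flatness gives the affine Toda equations
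\[
\partial_z\partial_{\bar z}\log x_i=\sum_j(\gamma_i,\gamma_j)x_j\qquad\text{where }x_i>0 .
\]
Grade $\fg^\CC$ by height modulo $k$. Then $\fg_{-1}$ is spanned by the $e_i$, and conjugation exchanges $\fg_j$ and $\fg_{-j}$. Since $k\ge4$, the spaces $V_{-1},V_0,V_1,V_2$ are mutually orthogonal. So Lemma \ref{split} holds with the same proof: up to a fixed constant, the squared norm of $X$ is $\|h\|^2+\|\eta\|^2$.

\emph{Step 1: positivity of the growth rates.} Let $U\ne0$. Replacing $U$ by $e^{kt}U$ multiplies $a_i$ by $e^{\varphi_i}$, where the $\varphi_i$ are real functions with $\sum k_i\varphi_i=kt$. The functions $m_i=\partial_t\varphi_i|_{t=0}$ satisfy $\sum k_im_i=k$ and
\begin{equation}\label{toda}
\partial_z\partial_{\bar z}m_i=\sum_j(\gamma_i,\gamma_j)x_jm_j .
\end{equation}
Recall that $(\gamma_i,\gamma_j)\le0$ for $i\ne j$. By the strong maximum principle, each component of a nonnegative solution of \eqref{toda} is positive or identically zero. If one component vanishes, then so do its neighbours in the extended Dynkin diagram. So a nonnegative solution is zero or has all components positive.

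By Kato's inequality, the negative parts $m_i^-=\max(-m_i,0)$ satisfy \eqref{toda} weakly with $\ge$ in place of $=$. Multiply by $k_i$, sum, and integrate over $S$. Both sides give zero, so $(m_i^-)$ solves \eqref{toda}. Its components cannot all be positive, because $\sum k_im_i>0$. Hence $m_i\ge0$, and then $m_i>0$, for all $i$.

\emph{Step 2: monotonicity of $\|h\|$.} Let $\Lambda$ be the function with values in the real span of the coroots such that $\gamma_i(\Lambda)=m_i-1$. Let $A=p+\ad\Lambda$ on $(p,q)$-forms. As before, $\partial_tD''=AD''-D''A$ and $\partial_t\omega=(1+A)\omega$, so \eqref{hvar} holds. The form $h=\omega-D''\xi$ is a combination of the forms $e_i\,d\bar z$ and $[e_i,e_j]\,dz$. On these, $1+A$ has the positive eigenvalues $m_i$ and $m_i+m_j$. Hence $\|h\|$ is nondecreasing in $t$, and strictly increasing where $h\ne0$.

Let $t\to-\infty$. The limiting vector $d\delta_0(X)$ is tangent to the Fuchsian locus. Its harmonic form lies in $V_2\oplus V_{-1}$, because the matrix $N(z)$ of Lemma \ref{fuchsian} spans $\fs^\CC\cap\fg_1$. So in the limit $\eta=0$, and $\|h\|$ is the norm of $d\delta_0(X)$. It follows that $d\delta_0(X)$ is strictly shorter than $X$ whenever $U\ne0$ and $X\ne0$. At $U=0$ the same formula shows that it is no longer than $X$. The other assertions follow by applying $\delta_0$ to paths. \qed

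\subsection*{Proof of Theorem \ref{local}}
Let $g$ be admissible. Let $\rho_{s,t}$ be a smooth family such that, for all $s$, the representation $\rho_{s,0}$ is Fuchsian and $\partial_t\rho_{s,0}$ is normal to the Fuchsian locus. At $s=t=0$, the second fundamental form satisfies
\[
\partial_t\,g(\partial_s\rho,\partial_s\rho)=-2g\big(\mathrm{II}(\partial_s\rho,\partial_s\rho),\partial_t\rho\big).
\]
We show that the left-hand side is zero.

Represent the family by flat connections $D_{s,t}$ on a fixed bundle, with all the $D_{s,0}$ preserving one reduction to $\iota(PSL(2,\RR))$. By Lemma \ref{fuchsian}, the $\fs$-component of $C_s=\partial_tD_{s,t}|_{t=0}$ is exact. Its primitive is unique, hence smooth in $s$. After a gauge transformation that is trivial at $t=0$, we may thus assume that every $C_s$ is $\fs^\perp$-valued.

Choose a section $\xi$ of $\fs$ such that
\[
\alpha_t=\partial_sD_{s,t}|_{s=0}+D_{0,t}\,\xi
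\]
is harmonic at $t=0$. The form $\alpha_t$ represents $\partial_s\rho$. So $\int l(\alpha_t\wedge*\alpha_t)$, computed with the data of $\rho_{0,t}$, is at least $g(\partial_s\rho,\partial_s\rho)$, with equality at $t=0$. The two functions therefore have the same derivative at $t=0$. The derivative of the integral has three terms, and each vanishes by Lemma \ref{fuchsian}.
\begin{enumerate}
\item[(i)] The variation of the form is $\partial_sC_s+[C_0,\xi]$. It is $\fs^\perp$-valued, hence orthogonal to $\alpha_0$.
\item[(ii)] The variation of the conformal structure contributes the pairing of a Beltrami differential with $B(\alpha_0^{1,0},\alpha_0^{1,0})=0$.
\item[(iii)] To first order, $\vartheta$ is conjugated by $\exp(t\ad\sigma)$ for some section $\sigma$ with $\vartheta\sigma=-\sigma$. For a value $a$ of $\alpha_0$, this changes $l(a,a)$ by a multiple of $l([\sigma,a],a)$. Since $\vartheta a=-a$, this equals $B([\sigma,a],a)=0$. \qed
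\end{enumerate}

\end{document}
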